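\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SB}{\mathrm{SB}}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
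\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal uniform factorization]{Optimal uniform factorization through reflexive spaces with bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which collections of operators between separable Banach spaces factor through a single reflexive space with a Schauder basis. This happens exactly when each member factors through some such space and the collection lies in an analytic set of weakly compact operators. Nothing else is assumed about the domains or codomains. This answers a question of Antunes, Beanland and Braga.

The result comes from a sharp quantitative theorem. For countable ordinals $\xi,\zeta\geq 1$, we construct a reflexive space $Z$ with a monotone basis and Szlenk indices $\Sz(Z)=\omega^{\xi+1}$ and $\Sz(Z^*)=\omega^{\zeta+1}$. If an operator $A$ factors through some reflexive space with a basis, $\Sz(A)\leq\omega^\xi$ and $\Sz(A^*)\leq\omega^\zeta$, then $A$ factors isometrically through $Z$. Neither index of $Z$ can be lowered.
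\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the theorem of W. Davis, T. Figiel, W.B. Johnson and A. Pe{\l}czy\'nski \cite{DFJP}, the weakly compact operators are exactly those which factor through reflexive spaces. Here $A:X\to Y$ \emph{factors through} $Z$ if $A=CB$ for some operators $B:X\to Z$ and $C:Z\to Y$. It factors \emph{isometrically} if one can also arrange $\|B\|\|C\|=\|A\|$. In this paper we determine when a whole collection of operators factors through one reflexive space with a Schauder basis, and how small that space can be.

Two obstructions to uniform factorization are well known. The first is ordinal: W. Szlenk \cite{Sz} used his index to show that there is no universal separable reflexive space. The second comes from approximation. W.B. Johnson \cite{J} found a separable reflexive space through which all norm limits of finite rank operators factor, whereas by W.B. Johnson and A. Szankowski \cite{JS} no separable space does this for all compact operators.

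K. Beanland and D. Freeman \cite{BF} approached the first obstruction with descriptive set theory. Let $\cL$ be their standard Borel space of operators between separable Banach spaces, and let $\cW\subset\cL$ consist of the weakly compact ones. We use the following terminology of L. Antunes, K. Beanland and B.M. Braga \cite{ABB}, always with respect to the reflexive spaces with bases.

\begin{definition}
A class $\cC\subset\cL$ is \emph{complementably strongly bounded} if, whenever $\cA\subset\cC$ is analytic, all members of $\cA$ factor through one reflexive space with a basis.
\end{definition}

By \cite[Theorem 25]{BF}, the weakly compact operators into spaces with shrinking bases form such a class. So do the weakly compact operators into $C(\Delta)$, where $\Delta$ is the Cantor set. The main factorization theorem of \cite{ABB} adds three more classes.

\begin{theorem}[Theorem 1.4 of \cite{ABB}]\label{ThmABB}
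Each of the following conditions on $(A:X\to Y)\in\cW$ defines a complementably strongly bounded class:
\begin{enumerate}
\item $Y$ has an unconditional basis;
\item $X^*$ has an unconditional basis and $Y^*$ is separable;
\item $X^*$ has a shrinking basis and $Y^*$ is separable.
\end{enumerate}
\end{theorem}

For a single operator, A. Acuaviva and P. Acuaviva \cite[Theorem 8.1]{AA} recently proved that every weakly compact operator into a separable space with the bounded approximation property factors through a reflexive space with a basis.

Singletons are analytic. So the largest class which could be complementably strongly bounded is the class of \emph{all} operators that factor through a reflexive space with a basis. Its strong boundedness is the subject of \cite[Question 6.2]{ABB}. The difficulty is that the individual factorizations are given with no control on how they depend on the operator. We answer the question positively. We work with the following intrinsic classes, where $\Sz$ denotes the Szlenk index.

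\begin{definition}
An operator $A:X\to Y$ between arbitrary Banach spaces is \emph{weakly approximable} if there is a sequence of finite rank operators $A_n:X\to Y$ such that $A_n^*y^*\to A^*y^*$ weakly for every $y^*\in Y^*$. Let $\cF$ be the class of operators which are both weakly compact and weakly approximable, and let
\[\cF_{\xi,\zeta}=\{A\in\cF:\Sz(A)\leq\omega^\xi\text{ and }\Sz(A^*)\leq\omega^\zeta\}.\]
\end{definition}

\begin{theorem}\label{ThmChar}
For an arbitrary subset $\cC\subset\cL$, the following are equivalent.
\begin{enumerate}
\item All members of $\cC$ factor through one reflexive space with a basis.
\item Each member of $\cC$ factors through some reflexive space with a basis, and $\cC$ is contained in an analytic subset of $\cW$.
\item $\cC\subset\cF_{\xi,\zeta}$ for some countable ordinals $\xi,\zeta\geq1$.
\item All members of $\cC$ factor isometrically through one reflexive space with a monotone basis.
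\end{enumerate}
In particular, the class of all operators in $\cL$ which factor through a reflexive space with a basis is complementably strongly bounded.
\end{theorem}

Theorem \ref{ThmChar} follows from our main result, in which the factoring space is explicit and has the least possible Szlenk indices.

\begin{theorem}\label{ThmMain}
Let $1\leq\xi,\zeta<\omega_1$. There is a reflexive space $Z_{\xi,\zeta}$ with a monotone basis such that
\[\Sz(Z_{\xi,\zeta})=\omega^{\xi+1},\qquad \Sz(Z_{\xi,\zeta}^*)=\omega^{\zeta+1},\]
and every $A\in\cF_{\xi,\zeta}$ factors isometrically through $Z_{\xi,\zeta}$.

Moreover, if every member of $\cF_{\xi,\zeta}\cap\cL$ factors through a Banach space $E$, then $\Sz(E)\geq\omega^{\xi+1}$ and $\Sz(E^*)\geq\omega^{\zeta+1}$.
\end{theorem}

The operators of Szlenk index $\omega^0$ are the compact ones, so Johnson's theorem corresponds to the level $\xi=\zeta=0$.

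The next corollary identifies the class in Theorem \ref{ThmChar}. It shows that this class contains all the operators covered by Theorem \ref{ThmABB} and by the results of \cite{AA,BF} quoted above.

\begin{corollary}\label{CorSingle}
An operator factors through a reflexive space with a basis if and only if it belongs to $\cF$. This holds for every weakly compact $A:X\to Y$ with separable range such that $Y$ or $X^*$ has the approximation property.
\end{corollary}

By \cite[Theorem 1.5]{ABB}, the weakly compact operators from separable spaces into $L_1=L_1[0,1]$ factor through one reflexive space with a basis. We obtain the sharp form of this result.

\begin{theorem}\label{ThmL1}
Every weakly compact operator into $L_1$ factors isometrically through $Z_{1,1}$, a space with $\Sz(Z_{1,1})=\Sz(Z_{1,1}^*)=\omega^2$. If all weakly compact operators from separable spaces into $L_1$ factor through $E$, then $\Sz(E)\geq\omega^2$ and $\Sz(E^*)\geq\omega^2$.
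\end{theorem}

The closest quantitative results we know of are the following. R. Causey \cite{C}, refining work of E. Odell, Th. Schlumprecht and A. Zs\'ak \cite{OSZ}, embedded all separable reflexive $X$ with $\Sz(X),\Sz(X^*)\leq\omega^\xi$ into one reflexive space with a basis whose two indices are at most $\omega^{\xi+1}$. P. Brooker \cite{B} factored each operator of index at most $\omega^\xi$ through some space of index at most $\omega^{\xi+1}$. R. Causey and K. Navoyan \cite[Theorem 6.5]{CN} found one space of index $\omega^{\xi+1}$ with a shrinking basis such that each such operator with separable range factors through a subspace of it. They factor through the whole space when the domain has a shrinking finite dimensional decomposition. Their theorem does not address reflexivity.

The key step of our proof is Lemma \ref{LemmaDom}. It shows that the finite rank approximants of $A\in\cF$ can be chosen to be almost dominated by $A$, and their adjoints by $A^*$. Their oscillation is then governed by $\Sz(A)$ and $\Sz(A^*)$ alone, whatever space $A$ originally factored through.

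Several ingredients are borrowed. Comparing two approximating sequences by Mazur's theorem is a device found in \cite{OR}, and the criterion we use for weak convergence of compact operators is from \cite{Ka}. The splitting into small rank one steps is Pe{\l}czy\'nski's \cite{P}. Our tree space follows G. Schechtman \cite{Sch}, and the use of rational norms with decreasing errors to obtain isometric statements is due to O. Kurka \cite{Ku}. In Section \ref{SecAverages}, the averages are a variant of the repeated averages of \cite{AMT}, the derivation is a form of the convergence rank of \cite{KL}, and the renorming is modelled on those in \cite{C,OSZ}.

Sections \ref{SecAverages} and \ref{SecExpansion} prepare the space and the operator, respectively. Section \ref{SecFactor} contains the factorization, and Section \ref{SecSharp} contains the lower bounds.

\section{Preliminaries}

All Banach spaces are real, operators are bounded and linear, and $B_X$ is the closed unit ball of $X$.

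\subsection{Coding operators}
Let $\SB$ be the standard Borel space of closed subspaces of $C(\Delta)$. Fix Borel maps $d_n:\SB\to C(\Delta)$ such that $(d_n(X))_n$ is a dense sequence in $X$ for each $X\in\SB$. An operator $A:X\to Y$ is coded by $(X,Y,\hat A)$, where $\hat A=(Ad_n(X))_n$. These codes form the Borel set $\cL\subset\SB\times\SB\times C(\Delta)^\N$; see \cite{ABB,BF}. The coding is needed only for Theorem \ref{ThmChar}.

\subsection{The Szlenk index}
Let $K$ be a weak$^*$ compact subset of a dual space and let $\eps>0$. Then $s_\eps(K)$ is the set of $f\in K$ such that $\diam(V\cap K)>\eps$ for every weak$^*$ neighborhood $V$ of $f$. The iterates $s_\eps^\alpha(K)$ are defined by taking intersections at limit ordinals. Let $\Sz_\eps(K)$ be the least $\alpha$ with $s_\eps^\alpha(K)=\emptyset$, or $\infty$ if there is none, and let $\Sz(K)=\sup_\eps\Sz_\eps(K)$. The indices of an operator $A:X\to Y$ are those of $A^*(B_{Y^*})$, and the indices of a space are those of its identity.

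We use the following facts from \cite[Sections 1 and 2]{B}.
\begin{enumerate}
\item[(S1)] $\Sz_\eps(K)$ is never a limit ordinal, and $\Sz(A)$ is either $\infty$ or a power of $\omega$. If $E^*$ is separable, then $\Sz(E)<\omega_1$.
\item[(S2)] The operators $A$ with $\Sz(A)\leq\omega^\xi$ form a closed, injective and surjective operator ideal.
\item[(S3)] If $A=CB$ is a factorization through $E$ with $\|B\|\|C\|\leq M$, then $\Sz_\eps(A)\leq\Sz_{\eps/(2M)}(E)$.
\item[(S4)] If $K,L$ are weak$^*$ compact and every point of $K$ is within $\eps/8$ of $L$, then $\Sz_\eps(K)\leq\Sz_{\eps/4}(L)$.
\end{enumerate}
We also use that $\Sz(c_0)=\Sz(\ell_2)=\omega$, and the following consequence of C. Samuel's computation \cite{Sa} (see also \cite{HL}). If $\cG$ is a countable compact space whose Cantor--Bendixson derivative of order $\omega^\eta$ is empty, then $\Sz(C(\cG))\leq\omega^\eta$.

\subsection{Monotone norms}
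An \emph{interval} is a nonempty finite interval of $\N=\{1,2,\ldots\}$, and $I<J$ means $\max I<\min J$. For $z\in\R^\N$, let $Iz=1_I\cdot z$ and $P_nz=[1,n]z$. We write $(e_n)_n$ for the unit vectors of $c_{00}$ and identify $\R^n$ with $P_n(c_{00})$.

A norm on $c_{00}$ is \emph{monotone} if $\|P_nz\|\leq\|z\|$ for all $n$ and $z$. In that case $\|Iz\|\leq2\|z\|$ for every interval $I$. The dual norm
\[\|f\|^*=\sup\{\langle f,z\rangle:\|z\|\leq1\}\]
is again a monotone norm on $c_{00}$. The restrictions of $\|\cdot\|$ and $\|\cdot\|^*$ to $\R^n$ are dual to each other, so $\|\cdot\|^{**}=\|\cdot\|$.

\section{Averages and the Szlenk index}\label{SecAverages}

In this section we show how to build monotone norms with prescribed upper bounds on both Szlenk indices.

Fix countable ordinals $\xi,\zeta\geq1$ and put $\theta=\max\{\omega^\xi,\omega^\zeta\}$. Fix finite sets $\{0\}\subset F_1\subset F_2\subset\cdots$ whose union is $[0,\theta)$. The letter $\eta$ stands for either $\xi$ or $\zeta$, and we put
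\[\alpha_n^\eta=\max\big(F_n\cap[0,\omega^\eta)\big).\]

\begin{definition}
Let $O\subset[0,\theta)$. An \emph{$O$-chain} is a finite, possibly empty, set of intervals $\{I_1<\cdots<I_r\}$ which admits \emph{labels} $\beta_1>\cdots>\beta_r$ in $O$ with $\beta_j\in F_{\max I_j}$ for all $j$.

An \emph{average} is a probability measure $\mu$ on the set of intervals whose support consists of finitely many pairwise disjoint intervals, together with an interval $\ran\mu$ containing all of them. We write $\mu<\mu'$ if $\ran\mu<\ran\mu'$. An average $\mu$ is an \emph{$\eta$-average} if, for $n=\min\ran\mu$,
\[\mu(H)\leq 1/n\quad\text{for every $[0,\alpha_n^\eta]$-chain }H.\]
\end{definition}

\subsection{Finding averages}
Let $\|\cdot\|$ be a monotone norm and let $\eps>0$. Give
\[\Omega=\{z\in\R^\N:\sup_n\|P_nz\|\leq1\}\]
the product topology. For $L\subset\Omega$, let $\partial_\eps(L)$ be the set of $z\in L$ with the following property: for every neighborhood $V$ of $z$ and every $N$, there are $w\in V\cap L$ and an interval $I\subset[N,\infty)$ with $\|Iw\|>\eps$. This operation preserves inclusions, and we iterate it as we did $s_\eps$.

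Say that an average $\mu$ \emph{fits} $w$ if $\|Iw\|>\eps$ for all $I\in\supp\mu$. This is an open condition on $w$.

\begin{lemma}\label{LemmaAverages}
Let $\gamma$ be an ordinal, let $L\subset\Omega$, and let $V$ be an open set meeting $\partial_\eps^{\omega^\gamma}(L)$. Let $N\in\N$ and $\delta>0$, and let $O\subset[0,\theta)$ have order type less than $\omega^\gamma$. Then there is an average $\mu$ which fits some point of $V\cap L$, has $\min\ran\mu=N$, and satisfies $\mu(H)\leq\delta$ for all $O$-chains $H$.
\end{lemma}

\begin{proof}
We first note that the statement for a given $\gamma$ can be iterated. Suppose that $V$ meets $\partial_\eps^{\omega^\gamma r}(L)$, where $r\in\N$. Apply the statement to $\partial_\eps^{\omega^\gamma(r-1)}(L)$ to get $\mu_1$. Replace $V$ by the open set of its points which $\mu_1$ fits, apply the statement to $\partial_\eps^{\omega^\gamma(r-2)}(L)$, and so on. We obtain averages $\mu_1<\cdots<\mu_r$ which fit a common point of $V\cap L$. Here $\min\ran\mu_l=N_l$, where $N_1=N$ and $N_{l+1}=1+\max\ran\mu_l$. The parameters $\delta$ and $O$ used at step $l$ may depend on $N_l$.

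We now argue by induction on $\gamma$. If $\gamma=0$, then $O$ is empty, and the definition of $\partial_\eps$ provides a suitable point mass. If $\gamma$ is a limit, then $O$ has order type less than $\omega^{\gamma'}$ for some $\gamma'<\gamma$, and the inductive hypothesis applies.

Assume the statement for $\gamma$, and consider data for $\gamma+1$. Partition $O$ into sets $O_1,\ldots,O_q$ of order type at most $\omega^\gamma$, and pick an integer $r\geq2q/\delta$. For $n\in\N$, let
\[O(n)=\bigcup_{j\leq q}\{\beta\in O_j:\beta<\beta'\text{ for some }\beta'\in O_j\cap F_n\}.\]
The $j$-th set in this union is empty or a proper initial segment of $O_j$, so it has order type less than $\omega^\gamma$. Finite unions of sets of ordinals preserve this bound. Hence we may run the iteration above with the parameters $1/r$ and $O(N_l)$ at step $l$. Put $\mu=\frac1r\sum_l\mu_l$, with range $[N,\max\ran\mu_r]$.

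Let $H$ be an $O$-chain, and let $H_j$ consist of its intervals with labels in $O_j$. Suppose that $l$ is the first index with $\mu_l(H_j)>0$. The label of an interval in $H_j\cap\supp\mu_l$ belongs to $O_j\cap F_{N_{l'}}$ for every $l'>l$. Since labels decrease, $H_j\cap\supp\mu_{l'}$ is an $O(N_{l'})$-chain for every $l'>l$. Therefore $\sum_{l'=1}^r\mu_{l'}(H_j)\leq1+(r-1)/r\leq2$. Summing over $j$ gives $\mu(H)\leq2q/r\leq\delta$.
\end{proof}

A monotone norm has \emph{property $(P_\eta)$} if for every $\eps>0$ there is $r\in\N$ such that
\[\frac1r\sum_{l=1}^r\int\|Iz\|^2\,d\mu_l(I)\leq\eps^2\|z\|^2\]
for all $z\in c_{00}$ and all $\eta$-averages $\mu_1<\cdots<\mu_r$.

\begin{proposition}\label{PropIndex}
Suppose that $\|\cdot\|$ has $(P_\zeta)$ and $\|\cdot\|^*$ has $(P_\xi)$. Then the completion $Z$ of $(c_{00},\|\cdot\|)$ is reflexive, $\Sz(Z)\leq\omega^{\xi+1}$, and $\Sz(Z^*)\leq\omega^{\zeta+1}$.
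\end{proposition}

\begin{proof}
Consider first any norm with $(P_\eta)$, and let $r$ correspond to $\eps$. Then
\begin{equation}\label{EqEmpty}
\partial_\eps^{\omega^\eta r}(\Omega)=\emptyset.
\end{equation}
Otherwise, iterate Lemma \ref{LemmaAverages} with $\gamma=\eta$, using $\delta=1/N_l$ and $O=[0,\alpha^\eta_{N_l}]$ at step $l$. This gives $\eta$-averages $\mu_1<\cdots<\mu_r$ which fit one $w\in\Omega$. For large $n$, the vector $P_nw$ contradicts $(P_\eta)$.

If $z\in\Omega$ and $(P_nz)_n$ is not Cauchy, then for some $\eps>0$ there are intervals $I$ arbitrarily far to the right with $\|Iz\|>\eps$. Then $z\in\partial_\eps^\alpha(\Omega)$ for every $\alpha$, contrary to \eqref{EqEmpty}. Applying this to $\|\cdot\|$ and to $\|\cdot\|^*$ shows that the basis of $Z$ is boundedly complete and shrinking. So $Z$ is reflexive, and the two sets $\Omega$ are $B_Z$ and $B_{Z^*}$ with their weak topologies.

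In either case, let $L\subset\Omega$ be closed and let $z\in L\setminus\partial_\eps(L)$. There are $N$ and a neighborhood $V$ of $z$ such that $\|w-P_Nw\|\leq\eps$ for all $w\in V\cap L$. Shrinking $V$, we may assume that $\diam P_N(V\cap L)\leq\eps$. Hence $z\notin s_{3\eps}(L)$. By induction, $s_{3\eps}^\alpha(\Omega)\subset\partial_\eps^\alpha(\Omega)$ for all $\alpha$. Now \eqref{EqEmpty} gives both estimates.
\end{proof}

\subsection{Renorming and interpolation}
For a monotone norm $\|\cdot\|$, define
\[\Lambda(z)=\sup\Big(\sum_l\int\|Iz\|^2\,d\mu_l(I)\Big)^{1/2},\]
where the supremum runs over all finite sequences $\mu_1<\mu_2<\cdots$ of $\eta$-averages. This is a seminorm, with $\Lambda(z)\leq\sum_i|z_i|\|e_i\|$ and $\Lambda(P_nz)\leq\Lambda(z)$. We call the monotone norm
\[|z|=\max\{\|z\|,\tfrac13\Lambda(z)\}\]
the \emph{$\eta$-envelope} of $\|\cdot\|$.

\begin{lemma}\label{LemmaEnvelope}
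For all $z\in c_{00}$ and all $\eta$-averages $\mu_1<\cdots<\mu_r$, the $\eta$-envelope satisfies
\[\sum_{l=1}^r\int|Iz|^2\,d\mu_l(I)\leq10|z|^2.\]
\end{lemma}

\begin{proof}
Define $\Lambda_I$ in the same way as $\Lambda$, using only averages whose ranges lie in $I$. By concatenating sequences of averages, we see that $\sum_I\Lambda_I(z)^2\leq\Lambda(z)^2$ for every finite family of disjoint intervals $I$.

In a sequence of successive averages, at most two have ranges which meet $I$ without lying in $I$. Therefore $\Lambda(Iz)^2\leq8\|Iz\|^2+\Lambda_I(z)^2$, and so $|Iz|^2\leq\|Iz\|^2+\frac19\Lambda_I(z)^2$. Integrating and summing gives
\[\sum_l\int|Iz|^2\,d\mu_l(I)\leq\Lambda(z)^2+\tfrac19\Lambda(z)^2\leq10|z|^2.\qedhere\]
\end{proof}

We combine two envelopes by real interpolation, normalized so that no constant is lost (compare \cite{LNO}).

\begin{lemma}\label{LemmaInterp}
Let $|\cdot|_0$ and $|\cdot|_1$ be monotone norms such that $|\cdot|_0$ is a $\zeta$-envelope and $|\cdot|_1^*$ is a $\xi$-envelope. Then there is a monotone norm $\|\cdot\|$ with $(P_\zeta)$, whose dual has $(P_\xi)$, such that for all $z,f\in c_{00}$,
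\begin{equation}\label{EqBetween}
\|z\|\leq\max\{|z|_0,|z|_1\}\quad\text{and}\quad\|f\|^*\leq\max\{|f|_0^*,|f|_1^*\}.
\end{equation}
\end{lemma}

\begin{proof}
For $m\in\Z$, let
\[\sK_m(z)=\inf\{2^m|z_0|_0+2^{-m}|z_1|_1:z_0,z_1\in c_{00},\ z=z_0+z_1\},\]
and put $\|z\|^2=\frac35\sum_{m\in\Z}\sK_m(z)^2$. We have
\begin{align*}
\sK_m(z)&\leq2^{-|m|}\max\{|z|_0,|z|_1\},\\
2^{-|m|}|\langle f,z\rangle|&\leq\sK_m(z)\max\{|f|_0^*,|f|_1^*\}.
\end{align*}
Since $\sum_m4^{-|m|}=5/3$, it follows that $\|\cdot\|$ is a norm satisfying \eqref{EqBetween}. It is monotone because each $\sK_m$ is.

Let $s\in\N$ and $r=10\cdot16^s$. Given $\zeta$-averages $\mu_1<\cdots<\mu_r$, let $\E$ denote integration in $I$ with respect to $\frac1r\sum_l\mu_l$. Lemma \ref{LemmaEnvelope} gives $\E|Iz|_0^2\leq16^{-s}|z|_0^2$. If $z=z_0+z_1$, Minkowski's inequality yields
\[\big(\E\,\sK_{m+s}(Iz)^2\big)^{1/2}\leq2^{m+s}4^{-s}|z_0|_0+2^{-m-s}\cdot2|z_1|_1.\]
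So the left side is at most $2^{1-s}\sK_m(z)$. Squaring and summing over $m$, we get $\E\|Iz\|^2\leq4^{1-s}\|z\|^2$. This proves $(P_\zeta)$.

The dual of $\sK_m$ is $\sK_m^*(f)=\max\{2^{-m}|f|_0^*,2^m|f|_1^*\}$. Apply the Hahn--Banach theorem to the diagonal of the $\ell_2$-sum of the spaces $(\R^n,\sK_m)$. For $f\in\R^n$, it gives
\[(\|f\|^*)^2=\tfrac53\min\Big\{\sum_m\sK_m^*(f_m)^2:f_m\in\R^n,\ f=\sum_mf_m\Big\}.\]
Now let $\E$ be associated with $r$ successive $\xi$-averages. By Lemma \ref{LemmaEnvelope}, every $g\in c_{00}$ satisfies
\[\E\,\sK_{m+s}^*(Ig)^2\leq4^{1-m-s}(|g|_0^*)^2+4^{m+s}16^{-s}(|g|_1^*)^2\leq5\cdot4^{-s}\sK_m^*(g)^2.\]
Take an optimal decomposition $f=\sum_mf_m$. Shifting the index in the decomposition $If=\sum_mIf_m$ gives $(\|If\|^*)^2\leq\frac53\sum_m\sK_{m+s}^*(If_m)^2$. Hence $\E(\|If\|^*)^2\leq5\cdot4^{-s}(\|f\|^*)^2$, which proves $(P_\xi)$.
\end{proof}

\section{Expanding an operator into rank one operators}\label{SecExpansion}

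We first record which operators belong to $\cF$. We use the following theorem of \AA. Lima, O. Nygaard and E. Oja \cite{LNO}. If $Y$ has the approximation property, then every weakly compact contraction into $Y$ is a limit of finite rank contractions in the strong operator topology.

\begin{proposition}\label{PropExamples}
Let $A:X\to Y$ be an operator.
\begin{enumerate}
\item If $A$ factors through a reflexive space with a basis, then $A\in\cF$.
\item If $A$ is weakly compact with separable range, and $Y$ or $X^*$ has the approximation property, then $A\in\cF$.
\item If $A\in\cF$, then $\Sz(A)$ and $\Sz(A^*)$ are countable.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $A=CB$ and $P_n$ are the basis projections, take $A_n=CP_nB$.

(2) By \cite{DFJP}, there is a factorization $A=CB$ through a separable reflexive space $R$. If $Y$ has the approximation property, then \cite{LNO} and the separability of $R$ give a sequence of finite rank operators $C_n\to C$ pointwise. As $R$ is reflexive, $C_n^*y^*\to C^*y^*$ weakly, and we take $A_n=C_nB$. If $X^*$ has the approximation property, we get finite rank operators $R^*\to X^*$ converging pointwise to $B^*$. By reflexivity they are the adjoints of operators $B_n:X\to R$, and we take $A_n=CB_n$.

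(3) Since $A_nx\to Ax$ weakly, $A(X)$ lies in the closed span of the ranges of the $A_n$. So $A$ has separable range, and it factors through a separable reflexive space. Apply (S1) and (S3).
\end{proof}

\begin{lemma}\label{LemmaDom}
Let $A:X\to Y$ belong to $\cF$, with $\|A\|=1$. There are finite rank operators $A_n:X\to Y$ with $\|A_n\|<1$ and the following property. Both for $(T,T_n)=(A^{**},A_n^{**})$ and for $(T,T_n)=(A^*,A_n^*)$, every $u$ in the domain of $T$ satisfies
\begin{equation}\label{EqDom}
\|T_nu-Tu\|\to0\quad\text{and}\quad\|T_nu\|\leq\|Tu\|+2^{-n}\|u\|\ \text{ for all }n.
\end{equation}
\end{lemma}

\begin{proof}
Let $(A_n)_n$ witness that $A$ is weakly approximable. This sequence is bounded, by the uniform boundedness principle. The closed span $Y_0$ of the ranges of the $A_n$ is separable and contains $A(X)$. By weak compactness, it also contains $A^{**}(X^{**})$. Moreover, $A_n^{**}u\to A^{**}u$ weakly in $Y_0$ for every $u\in X^{**}$.

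Regard $Y_0$ isometrically as a subspace of $C(\Delta)$. Let $Q_n$ be finite rank contractions on $C(\Delta)$ which converge pointwise to the identity, and put $D_n=A_n-Q_nA$. To a finite rank operator $D:X\to C(\Delta)$ associate the function $(u,t)\mapsto(D^{**}u)(t)$ on the compact space $(B_{X^{**}},w^*)\times\Delta$. This function is continuous, and its supremum norm is $\|D\|$.

The functions associated with the $D_n$ are uniformly bounded and tend to zero pointwise. By dominated convergence they are weakly null. By Mazur's theorem, there are convex block sequences $(A_n')_n$ of $(A_n)_n$ and $(Q_n')_n$ of $(Q_n)_n$, with the same coefficients, such that
\[\|A_n'-Q_n'A\|\leq2^{-n}.\]
Thus $\|(A_n')^{**}u-Q_n'A^{**}u\|\leq2^{-n}\|u\|$. The $Q_n'$ are contractions converging pointwise to the identity, so \eqref{EqDom} holds for $(A^{**},(A_n')^{**})$.

The operator $A^*$ is weakly compact, and we have just shown that the operators $(A_n')^*$ witness its weak approximability. Apply the same argument to them. We obtain a convex block sequence $(A_n'')_n$ of $(A_n')_n$ such that \eqref{EqDom} holds for the third adjoints. By restriction to $Y^*$, it holds for the first adjoints. It still holds for the second adjoints, since \eqref{EqDom} passes to convex block sequences. Finally, $\|A_n''\|\leq1+2^{-n}$, so the operators $(1-2^{-n})A_n''$ are as required.
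\end{proof}

Let $(v_k)_{k\geq0}$ be a sequence in a normed space. A \emph{system of $\eps$-jumps} of $(v_k)_k$ consists of integers
\[0\leq k_1<k_1'\leq k_2<k_2'\leq\cdots\leq k_r<k_r'\]
such that $\|v_{k_j'}-v_{k_j}\|>\eps$ for all $j$.

\begin{proposition}\label{PropExpansion}
Let $A:X\to Y$ belong to $\cF_{\xi,\zeta}$, with $\|A\|=1$. There are $x_k^*\in X^*$, $y_k\in Y$ and $h:\N\to\N$ such that the operators $S_kx=\sum_{i\leq k}x_i^*(x)y_i$, with $S_0=0$, have the following properties.
\begin{enumerate}
\item $\|S_k\|<1$ for all $k$, and $S_kx\to Ax$ for all $x\in X$.
\item For every $\eps>0$ there are $\kappa\in\N$ and $\alpha<\omega^\zeta$ for which the following holds. Let $x\in B_X$, let $(k_j,k_j')_{j\leq r}$ be a system of $\eps$-jumps of $(S_kx)_k$, and let $I_1<\cdots<I_r$ be intervals with $\max I_j\geq h(k_j')$. Then $\{I_1,\ldots,I_r\}$ is a union of at most $\kappa$ sets, each a $[0,\alpha]$-chain.
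\item The same holds for the sequences $(S_k^*y^*)_k$, $y^*\in B_{Y^*}$, with $\alpha<\omega^\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $(A_n)_n$ from Lemma \ref{LemmaDom}. Let $(T,T_n,\eta)$ be either $(A^{**},A_n^{**},\zeta)$ or $(A^*,A_n^*,\xi)$. Let $U$ be the unit ball of the domain of $T$, and let $K=T(U)$. For $d\in\N$, put $K_d^\beta=s_{1/d}^\beta(K)$. By (S1), $\Sz_{1/d}(K)<\omega^\eta$.

For a finite set $\cJ$ of intervals, define
\[M_d(\cJ)=\Big\{u\in U:\max_{n,n'\in J}\|T_nu-T_{n'}u\|\geq3/d\text{ for all }J\in\cJ\Big\}.\]
This set is weak$^*$ compact, because each $T_n$ is weak$^*$-to-norm continuous. If it is nonempty, then by compactness there is a largest $\beta$ such that $T(M_d(\cJ))$ meets $K_d^\beta$. Call it $\beta_d(\cJ)$. Note that $\beta_d(\cJ)<\Sz_{1/d}(K)$.

\begin{claim}\label{ClaimDrop}
If $M_d(\cJ)\neq\emptyset$, there is $N_d(\cJ)\in\N$ such that $\beta_d(\cJ\cup\{J\})<\beta_d(\cJ)$ whenever $\min J\geq N_d(\cJ)$ and $M_d(\cJ\cup\{J\})\neq\emptyset$.
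\end{claim}

\begin{proof}
Let $\beta=\beta_d(\cJ)$. The weak$^*$ compact set $D=T(M_d(\cJ))\cap K_d^\beta$ misses $K_d^{\beta+1}$, so it is covered by finitely many sets of diameter at most $1/d$. Choose $u_1,\ldots,u_l\in U$ such that each point of $D$ is within $1/d$ of some $Tu_i$.

If $u\in U$ and $Tu\in D$, then by \eqref{EqDom} there is $i$ such that
\[\|T_nu-T_nu_i\|\leq1/d+2^{1-n}\quad\text{for all }n.\]
The finitely many sequences $(T_nu_i)_n$ converge. Hence there is $N$ such that $\|T_nu-T_{n'}u\|<3/d$ for all such $u$ and all $n,n'\geq N$. If $\min J\geq N$, it follows that $T(M_d(\cJ\cup\{J\}))$ misses $K_d^\beta$.
\end{proof}

Choose $n_1<n_2<\cdots$ and $g(i)\in\N$ recursively so that
\begin{equation}\label{EqBlocking}
n_{i+1}\geq N_d(\cJ)\quad\text{and}\quad\beta_d(\cJ)\in F_{g(i)}
\end{equation}
for both choices of $T$, all $d\leq i$, and all sets $\cJ$ of subintervals of $[1,n_i]$ with $M_d(\cJ)\neq\emptyset$. There are finitely many conditions at each step. Put $g(0)=1$.

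Let $\Gamma(t)$, $t\geq0$, be the path of operators with $\Gamma(0)=0$ and $\Gamma(i)=A_{n_i}$ which is affine between consecutive integers. It is $2$-Lipschitz. For each $i$, write
\[\Gamma(i)-\Gamma(i-1)=R_1+\cdots+R_v,\]
where $v\geq1$ and each term has rank at most one. For a large integer $M$, list the operators $R_1/M,\ldots,R_v/M$ and repeat this list $M$ times. Concatenating the resulting blocks for $i=1,2,\ldots$ defines the sequence $(x_k^*\otimes y_k)_k$.

If $k$ lies in the $i$-th block and $c$ repetitions have been completed by step $k$, put $\tau(k)=i-1+c/M$. Put also $\tau(0)=0$. Then $\tau$ is nondecreasing and unbounded, and in the $i$-th block we have $\|S_k-\Gamma(\tau(k))\|\leq\frac1M\sum_j\|R_j\|$. Choose $M$, depending on $i$, so that this bound is smaller than both $1/i$ and $1-\max\{\|\Gamma(i-1)\|,\|\Gamma(i)\|\}$. Then (1) holds. Define $h(k)=g(\lceil\tau(k)\rceil)$.

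We prove (2) using $T=A^{**}$. The proof of (3) is the same, using $T=A^*$. Given $\eps>0$, choose an integer $d\geq6/\eps$. Choose $k_0$ such that $\tau(k)\geq d$ and $\|S_k-\Gamma(\tau(k))\|\leq\eps/4$ for $k\geq k_0$. Put
\[\kappa=k_0+2d+1\quad\text{and}\quad\alpha=\Sz_{1/d}(K).\]
Let $x$, $(k_j,k_j')_j$ and $(I_j)_j$ be as in (2). At most $k_0$ indices $j$ have $k_j<k_0$, and for each of them $\{I_j\}$ is a chain with label $0$. For the remaining indices,
\[\|\Gamma(\tau(k_j'))x-\Gamma(\tau(k_j))x\|>\eps/2\geq3/d.\]
In particular, $\tau(k_j')-\tau(k_j)>1/d$. Put
\[a_j=\lfloor\tau(k_j)\rfloor,\qquad b_j=\lceil\tau(k_j')\rceil,\qquad J_j=[n_{a_j},n_{b_j}],\]
so that $d\leq a_j\leq b_j$. Both $\Gamma(\tau(k_j))$ and $\Gamma(\tau(k_j'))$ are convex combinations of the $A_n$ with $n\in J_j$. Hence $x\in M_d(\{J_j\})$.

Split the remaining indices into residue classes modulo $2d+1$, and let $j_1<j_2<\cdots$ be one class. There are $2d$ jumps between consecutive members of the class. So $\tau(k_{j_{l+1}})-\tau(k_{j_l}')>2$, and therefore $a_{j_{l+1}}\geq b_{j_l}+1$. By \eqref{EqBlocking} and Claim \ref{ClaimDrop}, the ordinals
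\[\beta_d(\{J_{j_1},\ldots,J_{j_l}\})<\alpha\]
decrease strictly with $l$. The $l$-th of them belongs to $F_{g(b_{j_l})}\subset F_{\max I_{j_l}}$. Thus $\{I_{j_1},I_{j_2},\ldots\}$ is a $[0,\alpha]$-chain.
\end{proof}

\section{Factoring through a single space}\label{SecFactor}

We now define $Z_{\xi,\zeta}$ and prove the factorization statements.

Let $\cN_n$ be the countable set of norms on $\R^n$ of the form $a\mapsto\max_{g\in G}|\langle g,a\rangle|$, where $G\subset\Q^n$ is finite and spans $\R^n$. For every seminorm $\rho$ on $\R^n$ and every $\delta>0$, infinitely many $p\in\cN_n$ satisfy
\begin{equation}\label{EqRational}
\rho(a)+\delta\|a\|_{\ell_1}\leq p(a)\leq\rho(a)+2\delta\|a\|_{\ell_1}\quad\text{for all }a\in\R^n.
\end{equation}
To see this, approximate the dual ball of $\rho+\frac32\delta\|\cdot\|_{\ell_1}$ by a symmetric rational polytope, and rescale by rationals close to $1$.

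\begin{construction}\label{Construction}
Let $\T$ be the countable tree of nonempty finite sequences $t=((p_i,q_i))_{i\leq n}$ such that $p_i,q_i\in\cN_i$ and
\[p_{i+1}(a,0)\leq p_i(a),\qquad q_{i+1}(a,0)\leq q_i(a)\qquad(i<n,\ a\in\R^i).\]
Write $t|i$ for the initial segment of $t$ of length $i$. Fix a bijection $\nu:\T\to\N$ with $\nu(t|1)<\cdots<\nu(t|n)$ for every such $t$. For $z\in c_{00}$, put
\[z^t=(z_{\nu(t|1)},\ldots,z_{\nu(t|n)}),\quad\bp(z)=\sup_{t\in\T}p_n(z^t),\quad\bq(z)=\sup_{t\in\T}q_n(z^t),\]
where $(p_n,q_n)$ is the last entry of $t$.

If $z^t$ vanishes after its $i$-th coordinate, then
\begin{equation}\label{EqTree}
p_n(z^t)\leq p_i(z^{t|i})\quad\text{and}\quad q_n(z^t)\leq q_i(z^{t|i}).
\end{equation}
This shows that $\bp$ and $\bq$ are finite on the unit vectors, and that they are monotone norms on $c_{00}$.

Let $|\cdot|_0$ be the $\zeta$-envelope of $\bp$, and let $|\cdot|_1$ be the dual of the $\xi$-envelope of $\bq$. We define $Z_{\xi,\zeta}$ to be the completion of $c_{00}$ in the norm $\|\cdot\|$ given by Lemma \ref{LemmaInterp}.
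\end{construction}

The unit vectors form a monotone basis of $Z_{\xi,\zeta}$. By Proposition \ref{PropIndex}, this space is reflexive and
\begin{equation}\label{EqUpper}
\Sz(Z_{\xi,\zeta})\leq\omega^{\xi+1},\qquad\Sz(Z_{\xi,\zeta}^*)\leq\omega^{\zeta+1}.
\end{equation}

\begin{theorem}\label{ThmFactor}
Every $A\in\cF_{\xi,\zeta}$ factors isometrically through $Z_{\xi,\zeta}$.
\end{theorem}

\begin{proof}
We may assume that $A:X\to Y$ has norm one. Take $x_k^*$, $y_k$, $S_k$ and $h$ from Proposition \ref{PropExpansion}. For $\eps=2^{-i-1}$, let $\alpha_i<\omega^\zeta$ and $\alpha_i'<\omega^\xi$ be the ordinals in parts (2) and (3) of that proposition, and let $\kappa_i$ be the larger of the two integers there. Choose $\delta_n>0$ with $2\delta_{n+1}\leq\delta_n$ and
\begin{equation}\label{EqDelta}
2\delta_n\sum_{k\leq n}(\|x_k^*\|+\|y_k\|)\leq\min\{2^{-n},1-\|S_n\|\}.
\end{equation}

We choose $p_n,q_n\in\cN_n$ recursively so that they satisfy \eqref{EqRational} with $\delta=\delta_n$ and with
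\[\rho(a)=\Big\|\sum_{k\leq n}a_ky_k\Big\|\quad\text{and}\quad\rho(a)=\Big\|\sum_{k\leq n}a_kx_k^*\Big\|,\]
respectively. Since $2\delta_{n+1}\leq\delta_n$, each $t_n=((p_i,q_i))_{i\leq n}$ belongs to $\T$. There are infinitely many choices at each step. So we can make the increasing sequence $m_n=\nu(t_n)$ satisfy
\begin{equation}\label{EqSparse}
m_n\geq h(n),\qquad m_n\geq4^{n+1}\kappa_n,\qquad\alpha_n,\alpha_n'\in F_{m_n}.
\end{equation}
Applying \eqref{EqTree} to the common initial segment of an arbitrary $t\in\T$ and $t_n$, we obtain
\begin{equation}\label{EqBranch}
\bp\Big(\sum_{k\leq n}a_ke_{m_k}\Big)=\max_{l\leq n}p_l(a_1,\ldots,a_l),
\end{equation}
and likewise for $\bq$.

\begin{claim}\label{ClaimBall}
If $x\in B_X$, $n\in\N$ and $z=\sum_{k\leq n}x_k^*(x)e_{m_k}$, then $|z|_0\leq1$ and $|z|_1\leq1$.
\end{claim}

\begin{proof}
For $f\in c_{00}$, we have
\[|\langle f,z\rangle|\leq\Big\|\sum_{k\leq n}f_{m_k}x_k^*\Big\|\leq q_n(f^{t_n})\leq\bq(f)\leq|f|_1^*.\]
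So $|z|_1\leq1$. By \eqref{EqDelta} and \eqref{EqBranch}, $\bp(z)\leq\max_{l\leq n}(\|S_lx\|+1-\|S_l\|)\leq1$. It remains to show that $\Lambda(z)\leq3$, where $\Lambda$ is formed from $\bp$ and the $\zeta$-averages.

Let $\mu$ be a $\zeta$-average with $N=\min\ran\mu>m_i$. Let $H$ be the set of $I\in\supp\mu$ with $\bp(Iz)>2^{-i}$. For $I\in H$, let $k_I+1$ be the least $k$ with $m_k\in I$. By \eqref{EqDelta} and \eqref{EqBranch}, there is $k_I'>k_I$ such that $m_{k_I'}\in I$ and
\[\bp(Iz)\leq\|S_{k_I'}x-S_{k_I}x\|+2^{-k_I'}.\]
Since $k_I'>i$, the pairs $(k_I,k_I')$, $I\in H$, form a system of $2^{-i-1}$-jumps of $(S_kx)_k$. Also, $\max I\geq m_{k_I'}\geq h(k_I')$. Hence $H$ is a union of at most $\kappa_i$ sets, each a $[0,\alpha_i]$-chain. By \eqref{EqSparse}, $\alpha_i\leq\alpha_N^\zeta$, and so $\mu(H)\leq\kappa_i/N\leq4^{-i-1}$. Since $\bp(Iz)\leq2$ for every $I$, we get
\[\int\bp(Iz)^2\,d\mu(I)\leq4^{-i}+4\mu(H)\leq2\cdot4^{-i}.\]

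Now consider any finite sequence $\mu_1<\mu_2<\cdots$ of $\zeta$-averages. Those whose ranges contain no $m_k$ contribute nothing to $\Lambda(z)$, so we may discard them. Then $\min\ran\mu_{i+1}>m_i$ for each $i$, and
\[\sum_l\int\bp(Iz)^2\,d\mu_l(I)\leq4+2\sum_{i\geq1}4^{-i}<9.\qedhere\]
\end{proof}

The construction is symmetric. Exchange $(x_k^*,\bp,\zeta)$ with $(y_k,\bq,\xi)$, and use part (3) of Proposition \ref{PropExpansion} in place of part (2). The proof of Claim \ref{ClaimBall} then shows that
\[f=\sum_{k\leq n}y^*(y_k)e_{m_k}\]
satisfies $|f|_1^*\leq1$ and $|f|_0^*\leq1$ for all $y^*\in B_{Y^*}$ and $n\in\N$. By \eqref{EqBetween}, all these vectors satisfy $\|z\|\leq1$ and $\|f\|^*\leq1$.

The basis of $Z_{\xi,\zeta}$ is boundedly complete, so the first estimate shows that
\[Bx=\sum_kx_k^*(x)e_{m_k}\]
defines a contraction $B:X\to Z_{\xi,\zeta}$. The second shows that $Cw=\sum_kw_{m_k}y_k$, $w\in c_{00}$, extends to a contraction $C:Z_{\xi,\zeta}\to Y$. Finally, $CBx=\lim_kS_kx=Ax$.
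\end{proof}

\begin{proof}[Proof of Corollary \ref{CorSingle}]
Combine Proposition \ref{PropExamples} with Theorem \ref{ThmFactor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmChar}]
Theorem \ref{ThmFactor} gives (3)$\Rightarrow$(4), and (4)$\Rightarrow$(1) is trivial.

(1)$\Rightarrow$(2). Let $Z$ be reflexive, with basis $(z_i)_i$ and coordinate functionals $(z_i^*)_i$. An operator $(X,Y,\hat A)\in\cL$ factors through $Z$ if and only if there are $M\in\N$, $(b_n)_n\in Z^\N$ and $(c_i)_i\in C(\Delta)^\N$ with the following properties. All $c_i$ lie in $Y$, we have $\sum_iz_i^*(b_n)c_i=\hat A(n)$ for all $n$, and
\[\Big\|\sum_na_nb_n\Big\|\leq M\Big\|\sum_na_nd_n(X)\Big\|,\qquad\Big\|\sum_ia_ic_i\Big\|\leq M\Big\|\sum_ia_iz_i\Big\|\]
for all finitely supported rational sequences $a$. These conditions are Borel. So the operators which factor through $Z$ form an analytic subset of $\cW$.

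(2)$\Rightarrow$(3). By Proposition \ref{PropExamples}, $\cC\subset\cF$. Let $\cA$ be analytic with $\cC\subset\cA\subset\cW$. Then
\[\{(X,C(\Delta),\hat A):(X,Y,\hat A)\in\cA\}\]
is an analytic set of weakly compact operators into $C(\Delta)$. By \cite[Theorem 25]{BF}, its members factor through one separable reflexive space $R$. Enlarging the codomain changes neither $\Sz(A)$ nor $\Sz(A^*)$, by (S1) and (S2). Thus $\Sz(A)\leq\Sz(R)<\omega_1$ and $\Sz(A^*)\leq\Sz(R^*)<\omega_1$ for all $A\in\cC$.
\end{proof}

\section{Optimality and operators into $L_1$}\label{SecSharp}

Both lower bounds rest on a diagonal argument. Given contractions $(A_\alpha)_{\alpha<\omega^\eta}$, a \emph{weighted sum} of this family is an operator of the form $\bigoplus_{j\in\N}j^{-1}A_{\alpha_j}$, acting between the $\ell_1$-sums of the domains and of the codomains. It is the norm limit of its finite partial sums.

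\begin{lemma}\label{LemmaDiag}
Suppose that every weighted sum of $(A_\alpha)_{\alpha<\omega^\eta}$ factors through $E$. If $\Sz_{1/2}(A_\alpha)>\alpha$ for all $\alpha$, then $\Sz(E)\geq\omega^{\eta+1}$. If $\Sz_{1/2}(A_\alpha^*)>\alpha$ for all $\alpha$, then $\Sz(E^*)\geq\omega^{\eta+1}$.
\end{lemma}

\begin{proof}
Suppose that the first assertion fails. By (S1), $\alpha_j=\Sz_{1/j^2}(E)<\omega^\eta$ for all $j$. Factor the corresponding weighted sum as $CB$ through $E$, and put $M=\|B\|\|C\|$. Then $A_{\alpha_j}$ factors through $E$ with constant at most $jM$. For $j\geq4M$, (S3) gives
\[\alpha_j<\Sz_{1/2}(A_{\alpha_j})\leq\Sz_{1/(4jM)}(E)\leq\alpha_j,\]
a contradiction. For the second assertion, use $\alpha_j=\Sz_{1/j^2}(E^*)$ and take adjoints in the factorization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By \eqref{EqUpper} and Theorem \ref{ThmFactor}, it suffices to prove the last assertion of the theorem.

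For $\alpha<\omega^\eta$, let $\cG_\alpha\subset2^\N$ be a compact family of finite sets whose $\alpha$-th Cantor--Bendixson derivative is finite and nonempty. One can take the fine Schreier family of order $\alpha$; see \cite{OSZ}. Define contractions
\begin{align*}
U_\alpha&:\ell_1(\cG_\alpha)\to c_0,& U_\alpha e_G&=1_G,\\
V_\alpha&:\ell_1\to C(\cG_\alpha),& (V_\alpha a)(G)&=\sum_{n\in G}a_n.
\end{align*}
Then $U_\alpha^*$ is $V_\alpha$ followed by the inclusion of $C(\cG_\alpha)$ in $\ell_\infty(\cG_\alpha)$. Similarly, $V_\alpha^*$ is $U_\alpha$ followed by the inclusion of $c_0$ in $\ell_\infty$.

The set $\{1_G:G\in\cG_\alpha\}$ is weakly compact in $c_0$. Hence $U_\alpha$ is weakly compact, and so is $V_\alpha$. By (S2) and Samuel's theorem,
\[\Sz(U_\alpha),\ \Sz(V_\alpha^*)\leq\omega\qquad\text{and}\qquad\Sz(V_\alpha),\ \Sz(U_\alpha^*)\leq\omega^\eta.\]
The image of the unit ball under $V_\alpha^*$ contains $\{1_G:G\in\cG_\alpha\}$. This set is $1$-separated and weak$^*$ homeomorphic to $\cG_\alpha$. So $\Sz_{1/2}(U_\alpha^*)=\Sz_{1/2}(V_\alpha)>\alpha$.

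Weighted sums of either family are weakly compact and act between separable spaces, and their codomains have the approximation property. We now use (S2) and Proposition \ref{PropExamples}. For $\eta=\xi$, the weighted sums of $(V_\alpha)_\alpha$ lie in $\cF_{\xi,1}\subset\cF_{\xi,\zeta}$. For $\eta=\zeta$, those of $(U_\alpha)_\alpha$ lie in $\cF_{1,\zeta}\subset\cF_{\xi,\zeta}$. Lemma \ref{LemmaDiag} gives $\Sz(E)\geq\omega^{\xi+1}$ and $\Sz(E^*)\geq\omega^{\zeta+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmL1}]
Let $A:X\to L_1$ be weakly compact. By Proposition \ref{PropExamples}, $A\in\cF$. Given $\eps>0$, uniform integrability provides $M>0$ such that
\[A^{**}(B_{X^{**}})=\overline{A(B_X)}\subset MB_{L_2}+\tfrac\eps8B_{L_1}.\]
By (S3) and (S4), $\Sz_\eps(A^*)$ is finite.

The same inclusion gives $\|A^*g\|\leq M\|g\|_2+\frac\eps8\|g\|_\infty$ for $g\in L_\infty$. Let $G_c=\{g\in B_{L_\infty}:\|g\|_2^2\leq c\}$, a weak$^*$ compact set. If $f\in s_\eps(A^*(G_c))$, there is a net $(g_i)$ in $G_c$ converging weak$^*$ to some $g$, with $A^*g=f$ and $\|A^*(g_i-g)\|>\eps/2$. Then $\|g_i-g\|_2\geq\eps/(4M)$. Since $g_i\to g$ weakly in $L_2$, we get $\|g\|_2^2\leq c-\eps^2/(4M)^2$. Iterating from $c=1$ shows that $\Sz_\eps(A)$ is finite. Thus $A\in\cF_{1,1}$, and Theorem \ref{ThmMain} applies.

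For the lower bounds, let $X_n$, $n\geq0$, be $L_2$ with the norm $\max\{\|f\|_1,2^{-n}\|f\|_2\}$. Let $A_n:X_n\to L_1$ be the inclusion. An $\ell_1$-sum of countably many copies of $L_1$ is isometric to $L_1$. So the weighted sums of $(A_n)_n$ are weakly compact operators from separable spaces into $L_1$. By Lemma \ref{LemmaDiag} with $\eta=1$, it is enough to show that $\Sz_{1/2}(A_n^*)>n$ and $\Sz_{1/2}(A_n)>n$. Let $(r_m)_m$ be the Rademacher functions.

For $0\leq k\leq n$, let $D_k\subset A_n(B_{X_n})$ consist of the functions $2^k1_G$, where $G$ is a finite union of dyadic subintervals of $[0,1]$ and has measure $2^{-k}$. If $k<n$ and $f\in D_k$, then $f(1+r_m)\in D_{k+1}$ for large $m$. These functions tend weakly to $f$ and are at distance $1$ from it in $L_1$. By induction, $D_0\subset s_{1/2}^n(A_n(B_{X_n}))$. So $\Sz_{1/2}(A_n^*)>n$.

Next, let $E_1,\ldots,E_{2^n}$ be the dyadic subintervals of length $2^{-n}$. Let $D_k'$ be the set of all $A_n^*g$ such that $g\in B_{L_\infty}$ is supported on $E_1\cup\cdots\cup E_k$. For such $g$ and $k<2^n$, the functionals $A_n^*(g+r_m1_{E_{k+1}})\in D_{k+1}'$ tend weak$^*$ to $A_n^*g$. Testing on $2^nr_m1_{E_{k+1}}\in B_{X_n}$ shows that they are at distance at least $1$ from $A_n^*g$. By induction, $0\in s_{1/2}^{2^n}(A_n^*(B_{L_\infty}))$. So $\Sz_{1/2}(A_n)>n$.
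\end{proof}

\section{Concluding remarks and questions}

Weak approximability is not needed if one is content with factoring through subspaces. Let $A:X\to Y$ be weakly compact with separable range, with $\Sz(A)\leq\omega^\xi$ and $\Sz(A^*)\leq\omega^\zeta$. Embed $\overline{A(X)}$ isometrically in $C(\Delta)$. As an operator into $C(\Delta)$, $A$ has the same indices and belongs to $\cF$. Let $A=CB$ be the factorization given by Theorem \ref{ThmMain}. Then the original operator factors isometrically through the subspace $\overline{B(X)}$ of $Z_{\xi,\zeta}$. For identity operators and $\xi=\zeta$, this recovers the universality theorem of \cite{C} at levels $\xi\geq1$.

We leave two related problems open. Proposition \ref{PropExpansion} controls sums over intervals, but it says nothing about arbitrary changes of signs.

\begin{question}
Let $\cA\subset\cL$ be analytic, and suppose that each member of $\cA$ factors through a reflexive space with an unconditional basis. Do all members of $\cA$ factor through one such space?
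\end{question}

By \cite{JS} and \cite{DFJP}, the implication (2)$\Rightarrow$(1) of Theorem \ref{ThmChar} fails if ``reflexive space with a basis'' is replaced by ``separable reflexive space''. The compact operators are a counterexample.

\begin{question}
Is there an intrinsic description, like condition (3) of Theorem \ref{ThmChar}, of the collections which factor through one separable reflexive space?
\end{question}

\begin{thebibliography}{99}

\bibitem{AA} A. Acuaviva and P. Acuaviva, \emph{Mathematical discovery in the wild: AI-guided proofs in Banach space theory}, arXiv:2607.17388 (2026).

\bibitem{ABB} L. Antunes, K. Beanland and B.M. Braga, \emph{Uniformly factoring weakly compact operators and parametrized dualization}, arXiv:1909.07475. Numbering refers to the version of September 2019.

\bibitem{AMT} S.A. Argyros, S. Mercourakis and A. Tsarpalias, \emph{Convex unconditionality and summability of weakly null sequences}, Israel J. Math. 107 (1998).

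\bibitem{BF} K. Beanland and D. Freeman, \emph{Uniformly factoring weakly compact operators}, J. Funct. Anal. 266 (2014); arXiv:1304.3471.

\bibitem{B} P.A.H. Brooker, \emph{Asplund operators and the Szlenk index}, J. Operator Theory 68 (2012); arXiv:1003.5710.

\bibitem{C} R. Causey, \emph{Estimation of the Szlenk index of reflexive Banach spaces using generalized Baernstein spaces}, Fund. Math. 228 (2015); arXiv:1308.5416.

\bibitem{CN} R.M. Causey and K. Navoyan, \emph{Factorization of Asplund operators}, arXiv:1805.02746.

\bibitem{DFJP} W.J. Davis, T. Figiel, W.B. Johnson and A. Pe{\l}czy\'nski, \emph{Factoring weakly compact operators}, J. Funct. Anal. 17 (1974).

\bibitem{HL} P. H\'ajek and G. Lancien, \emph{Various slicing indices on Banach spaces}, Mediterr. J. Math. 4 (2007).

\bibitem{J} W.B. Johnson, \emph{Factoring compact operators}, Israel J. Math. 9 (1971).

\bibitem{JS} W.B. Johnson and A. Szankowski, \emph{Complementably universal Banach spaces, II}, J. Funct. Anal. 257 (2009).

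\bibitem{Ka} N.J. Kalton, \emph{Spaces of compact operators}, Math. Ann. 208 (1974).

\bibitem{KL} A.S. Kechris and A. Louveau, \emph{A classification of Baire class 1 functions}, Trans. Amer. Math. Soc. 318 (1990).

\bibitem{Ku} O. Kurka, \emph{Amalgamations of classes of Banach spaces with a monotone basis}, Studia Math. 234 (2016); arXiv:1504.06862.

\bibitem{LNO} \AA. Lima, O. Nygaard and E. Oja, \emph{Isometric factorization of weakly compact operators and the approximation property}, Israel J. Math. 119 (2000).

\bibitem{OR} E. Odell and H.P. Rosenthal, \emph{A double-dual characterization of separable Banach spaces containing $\ell^1$}, Israel J. Math. 20 (1975).

\bibitem{OSZ} E. Odell, Th. Schlumprecht and A. Zs\'ak, \emph{Banach spaces of bounded Szlenk index}, Studia Math. 183 (2007).

\bibitem{P} A. Pe{\l}czy\'nski, \emph{Any separable Banach space with the bounded approximation property is a complemented subspace of a Banach space with a basis}, Studia Math. 40 (1971).

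\bibitem{Sa} C. Samuel, \emph{Indice de Szlenk des $C(K)$}, S\'eminaire de G\'eom\'etrie des Espaces de Banach (Paris, 1983), Publ. Math. Univ. Paris VII.

\bibitem{Sch} G. Schechtman, \emph{On Pe{\l}czy\'nski's paper ``Universal bases''}, Israel J. Math. 22 (1975).

\bibitem{Sz} W. Szlenk, \emph{The non-existence of a separable reflexive Banach space universal for all separable reflexive Banach spaces}, Studia Math. 30 (1968).

\end{thebibliography}

\end{document}
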